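# Martin-Löf complexes model all homotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofstra and Warren built a realizability model of 1-truncated Martin-Löf type theory and showed that the syntactic groupoid generated by a graph is equivalent to the free groupoid. We extend both results to every truncation level and to the untruncated theory, without function extensionality. Using the recent proof of Grothendieck's homotopy hypothesis, we then show that untruncated Martin-Löf complexes model all homotopy types.

## 1. Introduction

Let $\mathbb T_\omega$ be intensional Martin-Löf type theory with $\Pi$, $\Sigma$, $\mathrm{Id}$, $\mathsf N$ and a base type $X$, as in [HW, Appendix A]. It has no $\eta$-rules and no function extensionality. Definitional equality is a congruence, so the syntax is the initial category with families carrying this structure.

For $1\le n<\omega$, the theory $\mathbb T_n$ adds the *truncation rule*: if $B$ is an $n$-fold iterated identity type and $p:\mathrm{Id}_B(a,b)$, then $a\equiv b$.

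Globular sets are reflexive throughout. For a globular set $G$, the theory $\mathbb T_n[G]$ has a constant for each cell of $G$, with degenerate cells equal to reflexivity terms. The closed terms of $X$ and of its iterated identity types form a globular set $M_nG$. The functor $M_n$ is a finitary monad, and its algebras are the ($n$-truncated) *Martin-Löf complexes* [AHW]. Write $M=M_\omega$, and $\mathbf{ML}$ for the category of $M$-algebras.

### Previous results

- Hofstra and Warren [HW] constructed sound and complete realizability models of $\mathbb T_1[G]$ and proved that $M_1G$ is equivalent to the free groupoid on $G$. They conjectured that without truncation, identity proofs should be realized by higher homotopies [HW, §2.1].
- Awodey, Hofstra and Warren [AHW] proved that 1-truncated complexes model homotopy 1-types, and proposed extending this to higher dimensions.
- The globular set $MG$ is a weak $\omega$-groupoid [BG, Lu]. Awodey [Aw] conjectured that it is the free one up to equivalence.
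- Henry [He] proved a homotopy hypothesis for a type theory with identity types only. Grothendieck's homotopy hypothesis was proved in 2026 [O], using Henry's reduction. Neither theorem covers $M$, whose operations involve $\Pi$-types, have arbitrary finite globular arities, and satisfy equations.
- There are homotopy canonicity theorems (Shulman [Sh], an announcement of Kapulkin and Sattler, Bocquet [Bo]) and internal language theorems [NU, Ch, Ma]. They concern theories that either lack $\Pi$-types or satisfy function extensionality.

To my knowledge, the homotopy type of $M_nG$ has not been determined for any $n\ge2$.

### New results

Let $\mathcal S$ be the $\infty$-category of spaces, $\tau_n$ the $n$-truncation (with $\tau_\omega=\mathrm{id}$), and $|G|$ the geometric realization. Let $C_n$ be the category of contexts of $\mathbb T_n$, and $L_n$ its $\infty$-categorical localization at the homotopy equivalences. The *space of closed terms* $\mathrm{Sp}(A)$ of a type is defined in §2.

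**Theorem A.** Let $1\le n\le\omega$, let $C$ be a contextual model of $\mathbb T_n$, and let $\kappa:K\to\mathrm{Sp}(X)$ be any map from an $n$-type. There is a model $\mathrm{Real}(\kappa)$ of $\mathbb T_n$ with a strict morphism to $C$. In it, the realizers of terms of $X$ form a fibration representing $\kappa$, and the realizers of an identity proof $p$ are, up to homotopy, the paths of realizers over $p$. If $C$ is the syntax of $\mathbb T_n[G]$ and realizers are given for the constants, then $\mathrm{Real}(\kappa)$ is sound and complete for $\mathbb T_n[G]$.

The notions of realizer in [HW] correspond to $n=1$ with $\kappa$ a covering map.

**Theorem B.** Let $1\le n\le\omega$.

1. For every finite CW complex $K$, the unit $K\to\mathrm{Map}_{L_n}(X^K,X)$ is an $n$-truncation.
2. For every globular set $G$, the components and homotopy groups of $M_nG$ are naturally those of $\tau_n|G|$.
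3. Every closed term of $\mathsf N$ in $\mathbb T_n[G]$ is propositionally equal to a unique numeral.

**Theorem C.** There is a forgetful functor $U$ from $\mathbf{ML}$ to Grothendieck $\infty$-groupoids, with left adjoint $\Lambda$, such that:

1. The unit $Y\to U\Lambda Y$ is a weak equivalence for every cellular $Y$. In particular, $MG$ is weakly equivalent to the free Grothendieck $\infty$-groupoid on $G$.
2. $\mathbf{ML}$ has a left semi-model structure whose weak equivalences are the maps bijective on components and homotopy groups. The functor $U$ is a right Quillen equivalence, and the localization of $\mathbf{ML}$ is $\mathcal S$.

Theorem C uses the preprint [O], in the form stated in §7. Theorems A and B do not. I do not claim a full model structure on $\mathbf{ML}$, or an analogue of Theorem C(2) for $2\le n<\omega$.

The model is a gluing construction, as in [HW, Sh], made strict by local universes [LW]. The new step is to glue along restriction to *contractible contexts*. This sends types to sharp maps rather than fibrations, and sharpness is enough. Theorem C also needs a unique decomposition of cells, which comes from normalization and anti-unification.

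## 2. Preliminaries

### Realization

For a presheaf $Z$ on a small category, let $|Z|\in\mathcal S$ be the nerve of its category of elements. Equivalently, it is the colimit of $Z$ as a diagram of spaces. For a globular set, this is naturally the homotopy type of the CW complex obtained by realizing the globe $D^k$ as a ball. That complex has one cell for each nondegenerate cell.

On globular sets, $|-|$ is the left Kan extension of the constant one-point functor on globes. So if a functor $\Xi$ from (finite) globular sets to $\mathcal S$ has contractible values on globes, there is an essentially unique natural *assembly map* $|G|\to\Xi(G)$.

### Contexts

We use two standard facts about a contextual model $C$.

- $C$ is a category of fibrant objects. Its fibrations are the dependent projections and its weak equivalences are the homotopy equivalences. Its path objects are the identity contexts $\tilde\Gamma$, and the morphisms of its homotopy category are homotopy classes of context morphisms [GG, vdB].
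- Call a functor on $C$ *exact* if it inverts equivalences and preserves the terminal object and pullbacks of fibrations. The localization $L(C)$ has finite limits, and $C\to L(C)$ is exact. Every exact functor $C\to\mathcal S$ induces a left exact functor on $L(C)$ [C2, §7.5].

Put $\mathrm{Sp}(\Gamma)=\mathrm{Map}_{L(C)}(1,\Gamma)$. For a closed type $A$, the set $\pi_0\mathrm{Sp}(A)$ consists of closed terms modulo propositional equality, and $\mathrm{Sp}(\mathrm{Id}_A(a,b))$ is the space of paths from $a$ to $b$. So the homotopy groups of $\mathrm{Sp}(A)$ are those computed from closed terms of iterated identity types.

Let $A^{D^k}\to A^{\partial D^k}$ be the projection from the context of a generic $k$-cell of $A$ to its boundary. We have $A^{D^k}\simeq A$, and $A^{\partial D^{k+1}}$ is the kernel pair of this projection. By induction, the projection represents the diagonal $A\to A^{S^{k-1}}$ in $L(C)$.

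Suppose $C$ models $\mathbb T_n$ with $n$ finite, and $B$ is an $n$-fold identity type. Then

$$r:\Gamma.B\to\Gamma.B.B.\mathrm{Id}_B\quad\text{is an isomorphism.}\tag{1}$$

Indeed, the truncation rule gives $a\equiv b$, then $J$ proves $p=r(a)$, and the rule makes this definitional.

Thus $A^{D^{n+1}}\to A^{\partial D^{n+1}}$ is monic, and its kernel pair is $A^{D^{n+1}}$. So $A\to A^{S^{n+1}}$ is an equivalence, and $\mathrm{Sp}(A)$ is an $n$-type.

### Cells

For $P\in C_n$, let $C_n/P$ be the model whose contexts are the extensions of $P$. Weakening $j:C_n\to C_n/P$ is right adjoint to the forgetful functor, and both preserve equivalences. The adjunction descends to the localizations, giving

$$\mathrm{Sp}_{C_n/P}(j\Gamma)\simeq\mathrm{Map}_{L_n}(P,\Gamma).\tag{2}$$

A *cell type* is $X$ or an iterated identity type of $X$. A *cell context* is a context of cell types. Let $\mathrm{Cell}(P)$ be the globular set of terms of cell types in context $P$, and put $\Psi P=\mathrm{Map}_{L_n}(P,X)$. By (2), naturally in $P$,

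$$\pi_*\mathrm{Cell}(P)\cong\pi_*\Psi P.\tag{3}$$

A *finite* globular set $G$ is one with finitely many nondegenerate cells. It gives a cell context $\Gamma_G$ with those cells as variables. The syntax of $\mathbb T_n[G]$ is $C_n/\Gamma_G$, so $M_nG=\mathrm{Cell}(\Gamma_G)$. Substitution makes each $\mathrm{Cell}(P)$ an $M_n$-algebra, and homomorphisms $M_nG\to\mathrm{Cell}(P)$ are context morphisms $P\to\Gamma_G$.

## 3. Presheaves on contractible contexts

Fix a small contextual model $C$. Let $\mathcal A\subseteq C$ be the full subcategory of contexts $\Theta$ for which $\Theta\to1$ is an equivalence. Let $\mathcal E$ be the category of presheaves on $\mathcal A\times\Delta$.

Since $\mathcal A$ has a terminal object, $\mathcal A\times\Delta$ is a test category. By Cisinski [C1, Corollary 4.2.18 and Theorem 4.4.30], $\mathcal E$ has a proper combinatorial model structure. Its cofibrations are the monomorphisms, its weak equivalences are the maps inverted by $|-|$, and $|-|$ identifies its localization with $\mathcal S$.

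Let $F\Gamma$, $\mathrm{Ty}$ and $\mathrm{Tm}$ be the restrictions to $\mathcal A$ of the presheaves of substitutions into $\Gamma$, of types, and of terms. Regard them as constant in the $\Delta$ direction. Then $F1=1$ and $F(\Gamma.A)=F\Gamma\times_{\mathrm{Ty}}\mathrm{Tm}$.

The following is a case of the Verdier–Brown description of mapping spaces.

**Lemma 1.** $|F\Gamma|\simeq\mathrm{Sp}(\Gamma)$, naturally in $\Gamma$.

*Proof.* We have
$$|F\Gamma|\simeq N(\mathcal A/\Gamma)\simeq\operatorname{colim}_{\Theta\in\mathcal A^{op}}C(\Theta,\Gamma).$$
If $\Gamma_1\to\Gamma$ is a trivial fibration, pullback gives a right adjoint to $\mathcal A/\Gamma_1\to\mathcal A/\Gamma$. So $|F-|$ inverts trivial fibrations, and by Brown's lemma it inverts all equivalences.

If $H:C\to\mathcal S$ inverts equivalences, then $\mathrm{Nat}(|F-|,H)\simeq\lim_{\mathcal A}H\simeq H(1)$. This holds because $H$ is constant on $\mathcal A$, whose nerve is contractible. Now apply the Yoneda lemma in $L(C)$. ∎

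Following Rezk [Re], call a map in $\mathcal E$ *sharp* if all its pullback squares are homotopy pullbacks. Sharp maps have these properties.

- **(S1)** They are closed under composition and pullback. By right properness they include the fibrations.
- **(S2)** Dependent product along a sharp map $p$ preserves $n$-truncated fibrations. Indeed, $p^*$ preserves monomorphisms and weak equivalences, so $\Pi_p$ is right Quillen. Its derived functor is a right adjoint and therefore preserves $n$-truncated objects.
- **(S3)** A trivial cofibration between objects that are sharp over $V$ remains a trivial cofibration after any base change $V'\to V$.

**Lemma 2.** The map $\mathrm{Tm}\to\mathrm{Ty}$ is sharp. Also, a map over $Z$ is a weak equivalence if its pullbacks to all representables over $Z$ are.

*Proof.* Colimits of presheaves of spaces are universal. So for any $Y\to Z$,
$$|Y|\simeq\operatorname{colim}_{b\to Z}|b\times_ZY|,$$
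where $b$ ranges over representables. This proves the second claim.

Now let $Y=Z\times_{\mathrm{Ty}}\mathrm{Tm}$. If $b=(\Theta,[k])$ maps to the type $A$, the corresponding term of the colimit is $|F(\Theta.A)|$. Every map $\Theta'\to\Theta$ in $\mathcal A$ is an equivalence, and hence so is $\Theta'.A\to\Theta.A$. By Lemma 1, all transition maps of the diagram are equivalences.

By descent in $\mathcal S$, the fibre of $|Y|\to|Z|$ at $b$ is $|F(\Theta.A)|$. The same holds for $Z=\mathrm{Ty}$. So the square comparing $Y\to Z$ with $\mathrm{Tm}\to\mathrm{Ty}$ induces equivalences on all homotopy fibres. ∎

## 4. Proof of Theorem A

For $\alpha:V\to\mathrm{Ty}$, write $V.\alpha=V\times_{\mathrm{Ty}}\mathrm{Tm}$. A *family* is a triple $(V,\alpha,E)$ with $E\to V.\alpha$ an $n$-truncated fibration. We write elements of $E$ as $(v,a,a')$ and call $a'$ a *realizer* of the term $a$. By Lemma 2 and (S1), $E\to V$ is sharp.

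Define a large category with families $\mathrm{Real}(\kappa)$ as follows.

- A context is a pair $(\Gamma,\ \Gamma'\to F\Gamma)$ with $\Gamma\in C$ and $\Gamma'\in\mathcal E$. Morphisms are pairs giving commutative squares.
- A type consists of a type $A$ over $\Gamma$, a family $(V,\alpha,E)$, and a *name* $v:\Gamma'\to V$ such that $\alpha v$ is the composite $\Gamma'\to F\Gamma\xrightarrow{A}\mathrm{Ty}$.
- A term is a term $a:A$ together with a lift of $(v,a):\Gamma'\to V.\alpha$ to $E$.
- Context extension is $(\Gamma.A,\ \Gamma'\times_VE)$. Substitution acts on names and lifts by precomposition.

Forgetting the realizers is a strict morphism to $C$.

We define each operation on a parameter object that depends only on the families of its arguments. An instance over $(\Gamma,\Gamma')$ gives a map from $\Gamma'$ to that object, naturally in the context. Strict stability under substitution is then automatic. In the descriptions below, syntactic data at stage $\Theta$ live in $\Theta$ or its extensions, and functions are elements of exponentials in $\mathcal E$.

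**Base type.** Take $V=1$ and a fibration $E\to FX$ representing $\kappa$. It is $n$-truncated, being a map between $n$-types.

**Products.** Given families $(V_i,\alpha_i,E_i)$ for $i=1,2$, let $V$ consist of the triples $(v,B,w)$ where:

- $v\in V_1$;
- $B$ is a syntactic type depending on $\alpha_1(v)$;
- $w:(E_1)_v\to V_2$ satisfies $\alpha_2w(a,a')=B[a]$.

Put $\alpha(v,B,w)=\Pi(\alpha_1v,B)$. A realizer of $f$ is a function sending each $(a,a')\in(E_1)_v$ to a realizer of $\mathrm{app}(f,a)$ over $w(a,a')$.

This is the dependent product of a pullback of $E_2\to V_2.\alpha_2$ along a pullback of the sharp map $E_1\to V_1$. By (S2) it is a family. Abstraction and application act on realizers by currying and evaluation, so the $\beta$-rule holds.

**Sums.** Use the same $V$, with $\alpha=\Sigma(\alpha_1v,B)$. Let $D$ be the presheaf of tuples $(v,B,w,a,a',b,b')$ in which $a'$ realizes $a$ and $b'$ realizes $b:B[a]$ over $w(a,a')$. It is sharp over $V$.

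The pairing map $D\to V.\alpha$ is a composite of two maps. The first forgets $a'$ and $b'$ and is $n$-truncated. The second is $(a,b)\mapsto\mathrm{pair}(a,b)$. It is a weak equivalence by Lemmas 1 and 2, because $\Theta.A.B\to\Theta.\Sigma(A,B)$ is an equivalence.

Factor the pairing map as a trivial cofibration $i:D\to E'$ followed by a fibration. Then $(V,\alpha,E')$ is a family, and $i$ interprets pairing.

**Identity types.** Given $(V,\alpha,E)$, put $V'=E\times_VE$ and $\alpha'(v,a,a',b,b')=\mathrm{Id}(a,b)$. Reflexivity gives a monomorphism
$$\rho:\ E\longrightarrow E\times_{V.\alpha}E\longrightarrow V'.\alpha'.$$
The map $(v,a)\mapsto(v,a,a,r(a))$ into the presheaf of all $(v,a,b,p)$ is a weak equivalence, by Lemmas 1 and 2. The second arrow above is its pullback along a fibration, so it is also a weak equivalence.

Thus $\rho$ is the homotopy diagonal of $E\to V.\alpha$. If the latter is $k$-truncated with $k\ge-1$, then $\rho$ is $(k-1)$-truncated.

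Put $D=E$, and factor $\rho$ as a trivial cofibration $i:D\to E'$ followed by a fibration. Then $(V',\alpha',E')$ is a family, and $i$ interprets reflexivity. Its fibres are the path spaces described in the theorem.

**Elimination for sums and identity types.** In both cases, $i:D\to E'$ is a trivial cofibration between objects sharp over $V$.

Let $(V_3,\alpha_3,E_3)$ be the family of the motive. Let $Q\to V$ be the presheaf of premises of the elimination rule. An element over $v$ consists of:

- a syntactic motive and a syntactic branch $c$;
- a function $u:E'_v\to V_3$ lying over the instances of the motive;
- a function $c':D_v\to E_3$ lying over $ui$ and the instances of $c$.

The syntactic $\beta$-rule makes the following square commute:
$$\begin{array}{ccc}Q\times_VD&\xrightarrow{\ c'\ }&E_3\\ \downarrow&&\downarrow\\ Q\times_VE'&\xrightarrow{(u,\ \mathrm{elim}(c,-))}&V_3.\alpha_3.\end{array}$$
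The left map is a trivial cofibration by (S3). Choose a diagonal filler once for each tuple of families. It realizes the eliminator, and its upper triangle is the $\beta$-rule.

**Natural numbers.** Take $V=1$. Factor $0:1\to F\mathsf N$ through $E_0$ as a trivial cofibration followed by a fibration. Inductively, factor $E_k\to F\mathsf N\xrightarrow{\mathrm{succ}}F\mathsf N$ through $E_{k+1}$ in the same way. Put $E=\coprod_kE_k$.

Trivial cofibrations are bijective on components, so lifting problems against $E\to F\mathsf N$ split into lifting problems against the maps $E_k\to F\mathsf N$. Hence $E\to F\mathsf N$ is a fibration. It is $n$-truncated because $|E|\simeq\mathbb N$ and $|F\mathsf N|$ is an $n$-type. The maps $1\to E_0$ and $E_k\to E_{k+1}$ realize zero and successor.

Form the presheaf $Q$ of premises of recursion as above. Each $E_k\to1$ is sharp, so $Q\to Q\times E_0$ and $Q\times E_k\to Q\times E_{k+1}$ are trivial cofibrations. Define the recursor on $Q\times E_0$ by extending the realizer of the zero case. Define it on $Q\times E_{k+1}$ by extending the successor case applied to the recursor on $Q\times E_k$. Both computation rules hold by construction.

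**The truncation rule.** For finite $n$ we refine the choice of factorization of $\rho$.

A *covering* of $Z\in\mathcal E$ is a map corresponding to a local system of sets on the category of elements of $Z$. Weak equivalences induce equivalences of fundamental groupoids, so coverings lift uniquely against them and are fibrations.

Whenever $\rho$ is 0-truncated, let $E'$ be the covering given by $\pi_0$ of its homotopy fibres. Then $i$ is a weak equivalence, and it is monic because $\rho$ is.

Each identity type lowers the truncation level by one. So the family $(V,\alpha,E)$ of an $n$-fold identity type is a covering, and $\alpha$ takes values in $n$-fold identity types. By (1), $V'.\alpha'=E\times_{V.\alpha}E$.

The diagonal of a covering is a union of components. Since $E\to E'$ is surjective on components, $E'$ maps into that diagonal. So a realized identity proof forces equality of both the terms and their realizers. This is the truncation rule.

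**Soundness and completeness.** Let $C$ be the syntax of $\mathbb T_n[G]$. Given realizers for the constants, initiality gives a strict section of $\mathrm{Real}(\kappa)\to C$. A section preserves and reflects equality of types and terms. ∎

We also need the following property of the model. Write the interpretation $C_n\to\mathrm{Real}(\kappa)$ as $\Gamma\mapsto(j\Gamma,\Gamma')$.

**Lemma 3.** The functor $S(\Gamma)=|\Gamma'|$ is exact, and $S(\mathsf N)\simeq\mathbb N$. There is a natural map $\pi:S\to\mathrm{Sp}\circ j$ with $\pi_X=\kappa$.

*Proof.* Dependent projections go to sharp maps, and their pullbacks go to strict pullbacks. So $S$ preserves these pullbacks, as well as the terminal object. By (S3), $S$ inverts each map $r:\Gamma.A\to\Gamma.A.A.\mathrm{Id}_A$.

The map $\Gamma\to\tilde\Gamma$ is a composite of pullbacks of such maps along dependent projections: contract the identity variables one at a time. So $S$ inverts it. Hence $S$ sends homotopic maps to homotopic maps, and inverts equivalences.

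The map $\pi$ comes from $\Gamma'\to Fj\Gamma$ and Lemma 1. ∎

## 5. Proof of Theorem B

**Part 1.** Let the context $P$ represent the finite limit $X^K$ in $L_n$, and put $H=\mathrm{Map}_{L_n}(P,-)$. Under the equivalence $H(P)\simeq\mathrm{Map}(K,HX)$, the identity corresponds to the unit $\eta:K\to HX$. Since $HX$ is an $n$-type, $\eta$ factors as
$$K\xrightarrow{\ u\ }\tau_nK\xrightarrow{\ \kappa\ }HX.$$

Apply Theorem A to $C_n/P$ and $\kappa$. By Lemma 3 and (2), we obtain a left exact functor $S:L_n\to\mathcal S$ and a map $\pi:S\to H$ with $\pi_X=\kappa$.

The point $u\in\mathrm{Map}(K,\tau_nK)\simeq S(P)$ is sent by $\pi$ to $\mathrm{id}_P$. By Yoneda it determines $s:H\to S$ with $\pi s\simeq\mathrm{id}$. In particular, $\kappa s_X\simeq\mathrm{id}$.

By left exactness, $s_P$ is postcomposition with $s_X$. Since $s_P(\mathrm{id}_P)=u$, we get $s_X\kappa u\simeq u$. The universal property of truncation gives $s_X\kappa\simeq\mathrm{id}$. So $\kappa$ is an equivalence.

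**Corollary 4.** Every cell context is equivalent to $X^K$ for some finite $K$. If $P^+=P\times_{X^{\partial D^k}}X^{D^k}$ extends a cell context $P$ by one variable, then $\Psi$ sends this pullback to a pushout of $n$-types.

*Proof.* Inductively, let $P\simeq X^K$. The map $P\to X^{\partial D^k}$ corresponds to a map $S^{k-1}\to\Psi P\simeq\tau_nK$. This lifts to a map $f:S^{k-1}\to K$, because truncation is surjective on components and homotopy groups.

So the square is obtained by applying $X^{(-)}$ to the pushout defining $K\cup_fD^k$. By part 1, $\Psi$ returns the $n$-truncation of that pushout. ∎

**Part 2.** By Corollary 4 and induction on cells, the assembly map $|G|\to\Psi\Gamma_G$ is an $n$-truncation for finite $G$. Now apply (3). The general case follows because $M_n$, realization and homotopy groups commute with filtered colimits.

**Part 3.** We may assume $G$ is finite. Take $P=\Gamma_G$ in part 1. The map $\pi_{\mathsf N}:\mathbb N\to H(\mathsf N)$ picks out the numerals. It has the section $s_{\mathsf N}$, so every component contains a numeral. By naturality, $s_{\mathsf N}$ sends the $m$-th numeral to $m$, so that numeral is unique. ∎

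## 6. Unique decomposition of cells

From now on $n=\omega$. Call a complex *finite cellular* if it is built from $M\emptyset=\emptyset$ by finitely many pushouts of the maps $M\partial D^k\to MD^k$. Declaring one variable for each attached cell of such a complex $A$ gives a cell context $P$ and a homomorphism $A\to\mathrm{Cell}(P)$.

Theorem B computes the homotopy type of $\mathrm{Cell}(P)$. It does not compute that of $A$, because the pushouts are taken among algebras rather than theories. This section describes $A$ syntactically.

### Normal forms

We define well-typed finite *trees*, each denoting a type or term.

- A type tree is $X$, $\mathsf N$, or one of $\Pi,\Sigma,\mathrm{Id}$ applied to trees of its arguments.
- A term tree is either a constructor ($\lambda$, pair, $r$, $0$, succ) applied to trees of all its arguments, or a *neutral* tree $\langle e:T\rangle$. Here $e$ is a stuck tree and $T$ is a tree for its type.
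- A *stuck* tree is either a variable, or an eliminator applied to trees of all its arguments with the eliminated argument neutral.

Arguments always include types and motives. A tree determines what it denotes.

**Lemma 5.** Every type and term of $C_\omega$ has exactly one tree.

*Proof.* This is normalization by evaluation [AK, Co], adapted to type annotations and the absence of $\eta$. Work in presheaves on the category of contexts and renamings. Define a model over the syntax in which a type $A$, in a given environment, carries:

- a tree $T_A$ for $A$;
- a set $A'(t)$ for each term $t:A$;
- maps $\uparrow:\mathrm{Stuck}(t)\to A'(t)$ and $\downarrow:A'(t)\to\mathrm{Tree}(t)$.

Environments are substitutions equipped with such elements. Trees under binders are obtained by evaluating at $\uparrow x$ for fresh variables $x$. The tree of a compound type is assembled from the trees of its arguments.

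For products, put
$$\Pi(A,B)'(f)=\mathrm{Tree}(f)\times\prod_{a}\prod_{a'\in A'(a)}B'_{a,a'}(\mathrm{app}(f,a)).$$
The map $\downarrow$ is the first projection, and
$$\uparrow e=\big(\langle e:T\rangle,\ \ (a,a')\mapsto\ \uparrow\mathrm{app}(\langle e:T\rangle,\downarrow a')\big),$$
where $T$ is the tree of the product. An abstraction evaluates to its $\lambda$-tree paired with the evaluation function of its body. Application uses the second component.

For every other type, $A'(t)$ is generated by elements $\uparrow e$ for $e\in\mathrm{Stuck}(t)$, with ${\downarrow}{\uparrow}e=\langle e:T_A\rangle$, together with the following constructor cases:

- for $X$, none;
- for $\mathsf N$, zero and successor, inductively;
- for $\Sigma$, the tuples $(a,a',b,b')$ with $t=\mathrm{pair}(a,b)$;
- for $\mathrm{Id}(a,b)$, one element when $a=b$, $a'=b'$ and $t=r(a)$.

On constructor cases, $\downarrow$ acts argumentwise and eliminators follow their computation rules. On $\uparrow e$, an eliminator returns $\uparrow$ of the stuck tree built from the trees of its arguments. All $\beta$-rules hold, so this is a model.

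Evaluate in the environment of variables $\uparrow x$ and apply $\downarrow$. This gives a tree $\mathrm{nf}(t)$ that depends only on the definitional equality class of $t$.

A simultaneous induction on trees proves two statements: every tree for $t$ equals $\mathrm{nf}(t)$, and a term with stuck tree $e$ evaluates to $\uparrow e$. For an eliminator, the second statement applied to the eliminated argument selects the stuck clause. The first statement then identifies all the arguments and annotations. The other cases are immediate. ∎

We identify terms with their trees, and let *size* mean the number of nodes. Lemma 5 has three consequences.

**Cells.** A cell is nondegenerate exactly when it is neutral. Every cell is an iterated degeneracy of a unique nondegenerate cell, its *core*. For nondegenerate cells, write $c\prec b$ if $c$ is a proper subtree of $b$. Because of the annotations, the cores of the faces of $b$ are $\prec b$.

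**Substitution.** Call a homomorphism *nondegenerate* if it preserves nondegenerate cells. A substitution of neutral terms for variables acts on trees by grafting, since grafting produces a tree and trees are unique. Such a substitution is therefore nondegenerate, preserves $\prec$, and does not decrease size.

**Strengthening.** If a tree mentions only the variables of a subcontext, it is well typed in that subcontext. This follows by induction on the tree. The typing conditions are equations between types, and weakening reflects them because it is injective on trees.

### Prime operations

The next lemma is a typed form of Plotkin's anti-unification [Pl].

**Lemma 6.** Let $\sigma_i:MG_i\to\mathrm{Cell}(P)$ be nondegenerate for $i=1,2$, with $G_i$ finite and $P$ a cell context. Put
$$H=\{(u_1,u_2)\ :\ \sigma_1u_1=\sigma_2u_2,\ \text{ and } u_1\in G_1\text{ or }u_2\in G_2\}.$$
Then $H$ is a finite globular set, the homomorphisms $p_i:MH\to MG_i$ extending the projections are nondegenerate, and
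$$MH\cong MG_1\times_{\mathrm{Cell}(P)}MG_2.$$

*Proof.* The set $H$ is closed under faces and degeneracies. A pair is degenerate exactly when either component is, so the $p_i$ are nondegenerate. For a nondegenerate $u_1\in G_1$, the size of $u_2$ is at most that of $\sigma_1u_1$, and symmetrically. So $H$ is finite.

We prove the isomorphism for all types and terms over all extensions $\Gamma_H.\Delta$.

*Injectivity.* Let two trees have the same pair of projections. If one is a variable of $H$, then one of its projections is a variable of some $G_i$. The other tree must then also be a variable of $H$, and the two variables have the same components. Otherwise the roots agree, and we use induction on the children.

*Surjectivity.* Let $t_i$ over $\Gamma_{G_i}.p_i\Delta$ satisfy $\sigma_1t_1=\sigma_2t_2$. We use induction on this common image.

Suppose that one of them, say $t_1$, is a variable of $G_1$. Then the common image mentions no variable of $\Delta$, so neither does $t_2$. The type of $t_2$ becomes a cell type after substitution, so it is a cell type. By strengthening, $t_2\in MG_2$. The variable $(t_1,t_2)\in H$ is the required lift.

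Otherwise $t_1$ and $t_2$ have the same root. If it is a variable of $\Delta$, take that variable. If it is an operation, lift its arguments in order by induction. The equations between types needed to apply the operation hold after both projections. By injectivity they hold over $\Gamma_H.\Delta$. ∎

A *presentation* of a nondegenerate cell $b\in\mathrm{Cell}(P)$ is a triple $(G,\theta,\sigma)$ with $G$ finite, $\theta\in MG\setminus G$, $\sigma:MG\to\mathrm{Cell}(P)$ nondegenerate, and $\sigma\theta=b$. A morphism to $(G',\theta',\sigma')$ is a homomorphism $\tau:MG\to MG'$ with $\tau\theta=\theta'$ and $\sigma'\tau=\sigma$. Variables have no presentations.

Call $(G,\theta)$ *prime* if $(G,\theta,\mathrm{id})$ is an initial presentation of $\theta$. Choose one representative $(G_\theta,\theta)$ of each isomorphism class of primes.

**Lemma 7.** If $b$ has a presentation, then $b=\sigma\theta$ for a unique prime $\theta$ and a unique nondegenerate $\sigma$. This presentation is initial. Every variable of $G_\theta$ occurs in $\theta$.

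*Proof.* Call a presentation *tight* if every variable of $G$ occurs in $\theta$. We have four facts.

- Every presentation receives a map from a tight one, by strengthening.
- A tight presentation has at most one map to any other. Indeed, $\tau(g)$ is the subtree of $\theta'$ at a position where $g$ occurs in $\theta$.
- There are finitely many tight presentations up to isomorphism, since the size of $\theta$ is at most that of $b$.
- Any two presentations receive maps from a third, by Lemma 6.

So some tight presentation maps to all presentations, and it is initial.

The presentations of $\theta$ form the slice category over $(G,\theta,\sigma)$. In a category with an initial object, an object is initial exactly when its identity is initial in its slice. Hence $(G,\theta,\sigma)$ is initial exactly when $(G,\theta)$ is prime. Uniqueness follows, since a prime has no nontrivial automorphisms. ∎

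**Proposition 8.** Let $A$ be finite cellular with context $P$. Then $A\to\mathrm{Cell}(P)$ is injective. Every nondegenerate cell of $A$ that is not a variable equals $\sigma\theta$ for a unique prime $\theta$ and a unique nondegenerate $\sigma:MG_\theta\to A$.

*Proof.* Assume the result for $A$, and attach a cell $x$ with boundary in $A$. Let $A^+$ be the subalgebra of $\mathrm{Cell}(P,x)$ generated by $A$ and $x$. We show that $A^+$ has the decomposition property and is the required pushout.

*Decomposition.* Let $H_0$ consist of $A$ together with $x$ and its degeneracies. Let $H_{i+1}$ be the image of $MH_i$. Since $M$ is finitary, $A^+=\bigcup_i H_i$.

A nondegenerate cell of $H_{i+1}\setminus H_i$ has a presentation induced by the inclusion of a finite $G\subseteq H_i$. This presentation takes values in $A^+$. The initial presentation factors through it, so it also takes values in $A^+$.

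*Universal property.* Let $h:A\to Z$ be a homomorphism, and let $z\in Z$ be a cell with boundary $h(\partial x)$. For a globular map $g:G\to Z$, write $g^\sharp:MG\to Z$ for its extension.

Let $A_m\subseteq A^+$ be the globular subset of cells whose core has size at most $m$. We define globular maps $f:A_m\to Z$ by induction on $m$, agreeing with $h$ on cells of $A$. We maintain

$$f(\sigma u)=(f\sigma|_G)^\sharp(u)\tag{4}$$

for all finite $G$, nondegenerate $\sigma:MG\to A^+$ and $u\in MG$ such that $\sigma(G)\subseteq A_m$ and $\sigma u\in A_m$.

On variables of size $m$, use $h$ or $z$. Any other nondegenerate cell of size $m$ has a prime decomposition $\sigma\theta$, with $\sigma(G_\theta)\subseteq A_{m-1}$. Put
$$f(\sigma\theta)=(f\sigma|_{G_\theta})^\sharp(\theta),$$
and extend to degeneracies. This agrees with $h$ on $A$, because cells of $A$ decompose within $A$. It respects faces, by (4) at stage $m-1$ applied to the faces of $\theta$.

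To check (4) at stage $m$, we may assume that $u$ is nondegenerate and not a variable. By shrinking $G$, we may also assume that $u$ mentions every variable of $G$. Then $\sigma(G)\subseteq A_{m-1}$.

Write $u=\tau\theta$ with $\theta$ prime, so that $\sigma u=(\sigma\tau)\theta$ is a prime decomposition. Apply (4) at stage $m-1$ to the cells $\tau g$ for $g\in G_\theta$. This gives
$$f(\sigma u)=(f\sigma\tau|_{G_\theta})^\sharp(\theta)=(f\sigma|_G)^\sharp(\tau\theta),$$
as required.

Applying (4) to inclusions of finite globular subsets shows that $f:A^+\to Z$ is a homomorphism. It is unique because $A$ and $x$ generate $A^+$. ∎

A homomorphism between finite cellular complexes is thus the restriction of the substitution given by its values on variables. If it is nondegenerate, it preserves $\prec$ and prime decompositions.

## 7. Proof of Theorem C

We use the following theorem [O], which builds on [He, Theorem 5.3.5 and Corollary 5.3.13].

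> **Homotopy hypothesis.** For any Grothendieck coherator, its category $\mathbf{Gpd}$ of $\infty$-groupoids has a left semi-model structure that is Quillen equivalent to spaces. The generating cofibrations are the boundary inclusions of disks, and the generating trivial cofibrations are the source inclusions. The weak equivalences are the maps bijective on components and homotopy groups. All objects are fibrant.

### The comparison functor

Take the coherator that freely adjoins, at each stage, a filler for every admissible parallel pair.

The realization of a globular sum $T$ is contractible. By Theorem B, any two parallel cells of $MT$ are therefore joined by a cell. So we can interpret the coherator in $M$ stage by stage, sending its first-stage unit operations to $r$.

This defines $U:\mathbf{ML}\to\mathbf{Gpd}$. It preserves limits and filtered colimits, so it has a left adjoint $\Lambda$. If $\Phi G$ is the free $\infty$-groupoid on the reflexive globular set $G$, then $\Lambda\Phi G=MG$.

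Let $R:\mathbf{Gpd}\to\mathcal S$ be the localization functor, and write $R$ also for $RU$. On $\mathbf{Gpd}$, it sends disks to contractible spaces and sends cell attachments between cellular objects to pushouts. It preserves homotopy groups, and hence filtered colimits. So $|G|\simeq R\Phi G$, and the counit gives a natural map $\varepsilon:|Z|\to RZ$.

Since every $Z$ is fibrant, the following holds.

> **(†)** Given $g:\partial D^k\to Z$, every extension of $\varepsilon\circ|g|$ over $|D^k|$ is homotopic, relative to the boundary, to one given by a cell of $Z$ with boundary $g$.

**Lemma 9.** There is a natural equivalence $\Psi P\simeq R\,\mathrm{Cell}(P)$. For finite $G$, the map $\varepsilon$ restricts to an equivalence $|G|\to RMG$.

*Proof.* By (3), the functor $R\,\mathrm{Cell}$ inverts equivalences, so it is a presheaf on $L_\omega$. By Yoneda, the generic vertex of $\mathrm{Cell}(X)$ gives a map $\varphi:\Psi\to R\,\mathrm{Cell}$.

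By Theorem B, each $RMD^k$ is contractible. By uniqueness of assembly maps, the composite $|G|\simeq\Psi\Gamma_G\to RMG$ is the restriction of $\varepsilon$. So each $g:G\to\mathrm{Cell}(P)$ gives a lift $|G|\to\Psi P$ of $\varepsilon\circ|g|$, naturally in $G$.

Consider a map $S^{k-1}\to\Psi P$ with $k\ge0$, and an extension of its image in $R\,\mathrm{Cell}(P)$ over the disk. The sphere is a morphism $P\to X^{\partial D^k}$ in $L_\omega$, so it is represented by some $g:\partial D^k\to\mathrm{Cell}(P)$. By (†), the extension is represented by a cell filling $g$. That cell lifts the extension to $\Psi P$. Hence $\varphi_P$ is an equivalence. ∎

### Cell attachments are homotopy pushouts

**Proposition 10.** For finite cellular $A$ with context $P$, the inclusion $A\to\mathrm{Cell}(P)$ is a weak equivalence.

*Proof.* We enlarge $|A|$ so that every cell other than a variable can be collapsed.

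On the essentially small category of countable complexes, rectify $R$ to a functor into topological spaces. Using a double mapping cylinder, arrange that $\varepsilon$ is strictly natural on the CW realization.

Consider pairs $(A,S)$, with $A$ finite cellular and $S\subseteq A$ a globular subset closed downward under $\prec$. Morphisms are nondegenerate homomorphisms respecting the subsets. Let $S_{<b}$ denote the set of cells whose core is $\prec b$.

We construct a functor $W$ on these pairs, with $|S|\subseteq W(S)$, and a natural extension $\varepsilon:W(S)\to RA$. For each nondegenerate $k$-cell $b\in S$ that is not a variable, $W(S)$ has one extra $(k+1)$-cell $e_b$. The upper hemisphere of $e_b$ is attached by the characteristic map of $b$, and its lower hemisphere maps to $W(S_{<b})$.

Adjoining the pair $(b,e_b)$ is then a pushout of a hemisphere inclusion $D^k\to D^{k+1}$. Call this an *expansion*. It is a homotopy equivalence.

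*Construction of $W$.* Start with $W_0(S)=|S|$. Suppose that $W_m$ has been defined, and contains the cells $e_b$ for all $b$ whose prime has size at most $m$.

Let $\theta$ be a prime of size $m+1$ and dimension $k$. The subset $S_{<\theta}\subseteq MG_\theta$ contains $G_\theta$ and $\partial\theta$. All its nondegenerate cells have size at most $m$, and hence so do their primes.

Therefore $W_m(S_{<\theta})$ is obtained from $|G_\theta|$ by expansions, taken in order of size. By Lemma 9,
$$\varepsilon:W_m(S_{<\theta})\to RMG_\theta$$
is a weak equivalence. So we can choose a map $d_\theta:D^k\to W_m(S_{<\theta})$ extending $\partial\theta$, and a homotopy $h_\theta$ relative to the boundary from $\varepsilon d_\theta$ to $\varepsilon\theta$.

For each cell $b=\sigma\theta\in S$, attach $e_b$ along $b$ and $W_m(\sigma)d_\theta$. Extend $\varepsilon$ over $e_b$ by $R(\sigma)h_\theta$. Doing this for all primes of size $m+1$ defines $W_{m+1}$.

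By the uniqueness in Proposition 8, sending $e_b$ to $e_{fb}$ for each morphism $f$ makes $W_{m+1}$ functorial and $\varepsilon$ natural. Put $W=\bigcup_mW_m$.

*Comparison.* Suppose $A^+$ is obtained from $A$ by attaching a $k$-cell $x$. Then $W(A^+)$ is obtained from $W(A)$ by attaching $x$ and then performing expansions in order of size. So it is the homotopy pushout of $W(A)\leftarrow S^{k-1}\to D^k$.

By Lemma 9 and Corollary 4, the corresponding square for $R\,\mathrm{Cell}$ is also a homotopy pushout. By induction on the number of variables, the composite
$$W(A)\xrightarrow{\ \varepsilon\ }RA\longrightarrow R\,\mathrm{Cell}(P)$$
is a weak equivalence.

The first map is therefore injective on components and homotopy groups. It is also surjective on them, by (†) applied to degenerate boundaries, because $|A|\subseteq W(A)$. So both maps are weak equivalences. ∎

### Conclusion

By Proposition 10, Lemma 9 and Corollary 4, $R$ sends cell attachments between finite cellular complexes to pushouts.

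Every cellular complex is a filtered colimit of finite cellular ones [MRV], and any attaching map factors through some stage. Since $R$ preserves filtered colimits, it sends every cell attachment between cellular complexes to a pushout.

**Part 1.** By Lemma 9, the unit $Y\to U\Lambda Y$ is a weak equivalence for $Y=\Phi G$ with $G$ finite. This includes the disks and their boundaries. Both $RY$ and $R\Lambda Y$ send cell attachments to pushouts and preserve filtered colimits. Induction on cells proves the claim for every cellular $Y$.

**Part 2.** Let $U$ create the weak equivalences and fibrations. Then the trivial fibrations are the maps that lift against all $M\partial D^k\to MD^k$.

A pushout of a source inclusion $MD^k\to MD^{k+1}$ along a map to a cellular complex consists of two cell attachments. So $R$ sends it to a pushout of an equivalence, and it is a weak equivalence. The same holds for transfinite composites of such maps.

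It also holds when the domain is a retract of a cellular complex. Indeed, pushing out along the inclusion of the retract exhibits the map as a retract of one with cellular domain. The small object and retract arguments now give the left semi-model structure, and $U$ is right Quillen.

Finally, let $Q$ be a functorial cellular replacement in $\mathbf{Gpd}$. By part 1, both maps in
$$Y\longleftarrow QY\longrightarrow U\Lambda QY$$
are weak equivalences. Hence $\Lambda Q$ preserves weak equivalences. By two-out-of-three, $\Lambda QUA\to A$ is a weak equivalence for every complex $A$.

So $U$ and $\Lambda Q$ induce inverse equivalences between the localizations of $\mathbf{ML}$ and $\mathbf{Gpd}$. The latter is $\mathcal S$. ∎
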